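\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}_U}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Kom}{\mathcal{K}}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short construction of reflexive Calkin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motakis and Pelczar-Barwacz proved that if a Banach space $U$ has a normalized unconditional basis and no $c_0$ asymptotic version, then the unitization of $U$, with coordinate-wise multiplication, is the Calkin algebra of a Banach space. We give a short, self-contained proof of their theorem in the sharper form due to Liu and Shen: the basis need only be boundedly complete, and the identification is isometric. The space is defined by a single recursion. The proof needs neither an auxiliary mixed-Tsirelson space nor a basic inequality. It does not assume the Argyros--Haydon solution of the scalar-plus-compact problem, which it reproves along the way.
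\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a complex Banach space $X$, we write $\Lin(X)$ for its bounded operators, $\Kom(X)$ for the compact ones, and $\Cal(X)=\Lin(X)/\Kom(X)$ for its Calkin algebra, which for Hilbert space goes back to \cite{Calkin}. The systematic realization of prescribed Banach algebras in this form began when Argyros and Haydon \cite{AH} built a space with $\Cal(X)=\C$. Their method went on to produce the convolution algebra $\ell_1(\N\cup\{0\})$ \cite{Tarbard}, the algebras $C(K)$ for compact metric $K$ \cite{MPZ,Motakis}, and many algebras of diagonal operators \cite{MPT}. The first infinite-dimensional reflexive examples were found by Motakis and Pelczar-Barwacz \cite{MPB}, following related work on the quotient by the strictly singular operators \cite{PB}. Liu and Shen \cite{LS} then gave a different construction, which realizes all bounded inverse limits of finite-dimensional algebras. Both \cite{MPB} and \cite{LS} are long, and both carry out the full Argyros--Haydon analysis in a more elaborate setting. Our purpose is to show that most of that analysis can be avoided.

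We fix some terminology. The linear span of a set $S$ is $\langle S\rangle$ and its closure is $[S]$. For subsets of $\N=\{1,2,\ldots\}$, the relation $E<F$ means that every member of $E$ is smaller than every member of $F$; a number is identified with a singleton. A basis $(u_s)$ of $U$ is \emph{$1$-unconditional} if the norm of $\sum a_su_s$ does not increase when the moduli $|a_s|$ decrease. It is \emph{boundedly complete} if every series $\sum a_su_s$ with bounded partial sums converges. If the basis is normalized and $1$-unconditional, coordinate-wise multiplication makes $U$ a Banach algebra. Its \emph{unitization} is $\C1\oplus U$ with the norm $\|\lambda1+u\|=|\lambda|+\|u\|$.

\begin{definition}[\cite{MMT}]\label{def:asymptotic}
A space with a basis has a \emph{$c_0$ asymptotic version} if the following holds for all $n\in\N$ and $\varepsilon>0$. When integers $k_1,\ldots,k_n$ are named one at a time, each $k_i$ can be answered by a vector $y_i$ supported after $k_i$, so that $(y_i)_{i=1}^n$ is $(1+\varepsilon)$-equivalent to the unit vector basis of $\ell_\infty^n$.
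\end{definition}

We prove the following statement.

\begin{theorem}\label{thm:main}
Let $(u_s)_{s=1}^\infty$ be a normalized $1$-unconditional basis of a Banach space $U$. Assume that $U$ has no $c_0$ asymptotic version or, more generally, that the basis is boundedly complete. Then there is a Banach space $\X$ with a Schauder basis, carrying norm-one projections $I_s$, $s\in\N$, of infinite rank, with these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I_sI_t=0$ whenever $s\neq t$.
\item Both in $\Lin(\X)$ and in $\Cal(\X)$, the sequence $(I_s)_{s=1}^\infty$ is isometrically equivalent to $(u_s)_{s=1}^\infty$.
\item $\Lin(\X)=\Kom(\X)\oplus[(I_s)_{s=1}^\infty]\oplus\C I$.
\end{enumerate}
Moreover, $\Cal(\X)$ is isometrically isomorphic, as a Banach algebra, to the unitization of $U$.
\end{theorem}

Under the first hypothesis, and with $128$-equivalence in (ii), this is the main theorem of \cite{MPB}. The form above is contained in \cite[Theorem 1.1 and Corollary 10.14]{LS}. Only the proof is new. It occupies Sections \ref{sec:U}--\ref{sec:dependent} and Lemma \ref{lem:bc}, and it quotes nothing beyond textbook functional analysis. For $U=\ell_2$ the resulting Calkin algebra is isomorphic to a Hilbert space. The theorem also covers $\ell_p$ for $1\le p<\infty$ and Tsirelson's space and its dual.

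\section{Roadmap of ideas and concepts}

There are two tasks. The unitization $A$ of $U$ must act on a space $\X$, and every operator on $\X$ must differ from a member of $A$ by a compact operator.

\subsection*{What is borrowed}
The norm comes from the extension scheme of Bourgain and Delbaen \cite{BD}, in the form given to it in \cite{AH}; vector-valued versions were introduced by Zisimopoulou \cite{Z}. For the first task we follow Liu and Shen \cite{LS}. The coordinates take values in the duals of finite-dimensional quotients of $A$, and all extension maps are module maps, so that $A$ acts for free. This makes the bondings, the $q$-convex estimates and the incomparable component spaces of \cite{MPB} unnecessary. Also in \cite{LS} are the listing of all finite requirements in advance, and the plan of proving a local statement about operators and then globalizing it with test vectors.

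For the second task, the outline is that of Gowers and Maurey \cite{GM} and of \cite{AH}: rapidly increasing sequences (RISs), their weighted averages, and dependent sequences governed by a Maurey--Rosenthal coding \cite{MR}. The weights are of the kind used in \cite{Sch,AD}. Local supports come from \cite{AH}. Defining RISs through local supports alone, and the resulting formula in Lemma \ref{lem:refinement}, are ideas of Motakis and Pelczar-Barwacz \cite[Section 12]{MPB}.

\subsection*{What is different}
Four changes shorten the proof.

\begin{enumerate}[label=(\arabic*),leftmargin=21pt]
\item \emph{One rule for all nodes.} Earlier constructions have even-weight nodes, which form averages, and odd-weight nodes, which combine even-weight nodes according to a coding. We merge the two layers. The nodes are the positive integers, arranged in a forest, and each branch is cut into consecutive \emph{runs}. The run that follows a node $h$ has length $n_h$ and weight $1/m_h$. Thus the coding function is the identity. Making later weights depend on earlier terms is in the spirit of saturation under constraints \cite{OS,AM16,AM19}.

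\item \emph{No basic inequality.} Both upper estimates that we need follow from Lemma \ref{lem:improve}, a direct consequence of H\"older's inequality. Its model is the use of a concave majorant in \cite{Sch}.

\item \emph{One reduction to RISs.} Our forest has no infinite branch, so its branches form a compact space. Weak$^*$ compactness of measures on that space turns any block sequence into a RIS, up to an error that prescribed functionals hardly see (Lemma \ref{lem:selection}). This replaces the decomposition of local supports by weight or by age.

\item \emph{One kind of dependent sequence.} We only treat pairs $(f,x)$ for which $f$ annihilates the orbit $Ax$. Any pair is brought into this position by adding a single coordinate, and this identifies an operator modulo $\Kom(\X)$ in one step (Theorem \ref{thm:calkin}).
\end{enumerate}

\section{Open problems and directions}

Bounded completeness is necessary for the conclusion of Theorem \ref{thm:main}; see Proposition \ref{prop:necessary}. The remaining case of \cite[Problem 1]{MPB} therefore calls for a Calkin algebra that does not lift to $\Lin(X)$ in the same way.

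\begin{problem}
Let $U$ have a normalized unconditional basis that is not boundedly complete. Is the unitization of $U$ a Calkin algebra?
\end{problem}

For $U=c_0$ the answer is positive \cite{MPZ}. Our construction also makes sense for the algebra $\C$ (Remark \ref{rem:general}). The RISs used here say little about subspaces, and we have not settled the following.

\begin{problem}
Is the space obtained from the algebra $\C$ hereditarily indecomposable, as the space of \cite{AH} is?
\end{problem}

\part{The space $\X$ and its operators}

\section{The space $U$ and its unitization}\label{sec:U}

By Lemma \ref{lem:bc} in the Appendix, the basis in Theorem \ref{thm:main} is boundedly complete under either hypothesis. Let $A$ be the unitization of $U$. For $n\in\N$, consider the ideal $J_n=[u_s:s>n]$ of $A$, and put
\[
V_n=J_n^\perp\subset A^*,\qquad V=\bigcup_{n=1}^\infty V_n.
\]
We let $A$ act on $A^*$ by $(av)(c)=v(ca)$. The next proposition is all that we need to know about $U$.

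\begin{proposition}\label{prop:algebra}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The spaces $V_1\subset V_2\subset\cdots$ are finite-dimensional $A$-modules, with $\|av\|\le\|a\|\|v\|$ and $J_nV_n=\{0\}$.
\item Evaluation identifies $A$ isometrically with $V^*$.
\item Each $V_n$ has a monotone basis.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) holds because the $J_n$ are decreasing ideals of finite codimension. We have $A^*=(\C\oplus U^*)_\infty$ and $V_n=(\C\oplus\langle u_1^*,\ldots,u_n^*\rangle)_\infty$. This gives (iii) and shows that $V$ is $1$-norming for $A$. If $\Phi$ is a bounded functional on $\langle u_s^*:s\in\N\rangle$, then $\|\sum_{s\le n}\Phi(u_s^*)u_s\|\le\|\Phi\|$ for all $n$. The series therefore converges to a vector of $U$ that represents $\Phi$, and (ii) follows.
\end{proof}

\section{The definition of the space $\X$}\label{sec:definition}

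\subsection{Vectors and functionals}
Let $X_{00}$ consist of the finitely supported sequences $x=(x(\gamma))_{\gamma\in\N}$ with $x(\gamma)\in V_\gamma$. The algebra $A$ acts on $X_{00}$ coordinate-wise. For $v\in V_\gamma$, let $d_\gamma v$ be the sequence with $v$ in position $\gamma$ and zeros elsewhere. Let $P_q$ be the projection onto the first $q$ coordinates.

A \emph{finitely supported functional} is a finite sum $f(x)=\sum_\gamma f^\gamma(x(\gamma))$ with $f^\gamma\in V_\gamma^*$. Its support is $\{\gamma:f^\gamma\ne0\}$. We record the values of $f$ on the orbit of $x$ by defining $\widehat f(x)\in A^*$ through
\begin{equation}\label{eq:hat}
\widehat f(x)(c)=f(cx),\qquad c\in A.
\end{equation}
Then $\widehat f(x)(1)=f(x)$ and $\widehat f(ax)=a\widehat f(x)$. If $\supp f\subset[1,q]$, then $\widehat f(x)\in V_q$. If $f$ and $x$ have disjoint supports, then $\widehat f(x)=0$.

Choose a basis in each $V_\gamma^*$, and let $\mathcal B$ be the countable set of finitely supported functionals whose coefficients lie in $\mathbb Q+i\mathbb Q$. Fix a sequence $(p_\gamma,b_\gamma)_{\gamma\in\N}$ in which every member of $\N\times\mathcal B$ occurs infinitely often. Finally, put
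\[
m_j=2^{2^j},\qquad n_j=2^{4^j},\qquad \alpha_j=1-2^{-j}\qquad(j\in\N),
\]
so that $m_1=4$, $m_{j+1}=m_j^2$ and $n_j^{1-\alpha_j}=m_j$.

\subsection{Branches and runs}
The positive integers, now called \emph{nodes}, will be arranged in a forest. Each node $\gamma$ will either be a \emph{root} or be the \emph{child} of a node $\gamma^-<\gamma$. The \emph{branch} of $\gamma$ is the finite set $B(\gamma)=\{\gamma,\gamma^-,\gamma^{--},\ldots\}$, whose least member is a root.

We read a branch in increasing order and cut it as follows. Let $h_1$ be its root. The next $n_{h_1}$ nodes form the first \emph{run}, and $h_2$ is the last of them. The next $n_{h_2}$ nodes form the second run, and $h_3$ is the last of them. We continue until the branch is exhausted; the final run may be incomplete. We call $h_i$ the \emph{head} of the $i$-th run, so a head immediately precedes its run. For a non-root $\xi$, let $h(\xi)$ be the head of the run containing $\xi$. It is the same in every branch through $\xi$.

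A node is \emph{terminal} if it completes run number $h_1$ of its branch. Terminal nodes will have no children. Since every run is finite, \emph{the forest will have no infinite branch}.

\subsection{The recursion}
We define the forest together with linear maps $e_\gamma:X_{00}\to V_\gamma$, and we write $\|x\|_q=\max_{\gamma\le q}\|e_\gamma(x)\|$, with $\|x\|_0=0$.

\begin{definition}\label{def:space}
Suppose that the nodes smaller than $\gamma$ have been treated. If
\begin{enumerate}[label=(\alph*)]
\item $p_\gamma<\gamma$, and $p_\gamma$ is not terminal,
\item $p_\gamma<\supp b_\gamma<\gamma$, and
\item $|b_\gamma(x)|\le\|x\|_{\gamma-1}$ for all $x\in X_{00}$,
\end{enumerate}
we make $\gamma$ a child of $\gamma^-=p_\gamma$ and put
\begin{equation}\label{eq:recursion}
e_\gamma(x)=x(\gamma)+e_{\gamma^-}(x)+\frac1{m_{h(\gamma)}}\widehat b_\gamma(x).
\end{equation}
Otherwise we make $\gamma$ a root and put $e_\gamma(x)=x(\gamma)$. The space $\X$ is the completion of $X_{00}$ under $\|x\|=\sup_\gamma\|e_\gamma(x)\|$.
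\end{definition}

We check below that this is a norm. By induction, $e_\gamma(ax)=ae_\gamma(x)$, and $e_\gamma(x)-x(\gamma)$ depends only on the coordinates of $x$ before $\gamma$. The first fact gives $\|ax\|_q\le\|a\|\|x\|_q$. With (c), it follows that every non-root $\gamma$ satisfies
\begin{equation}\label{eq:b}
\|\widehat b_\gamma(x)\|\le\|x\|_{\gamma-1}.
\end{equation}

\begin{lemma}[Evaluation analysis]\label{lem:analysis}
Let $\supp x\subset[1,q]$ and $\gamma>q$. If $B(\gamma)$ misses $[1,q]$, then $e_\gamma(x)=0$. Otherwise, for the unique $\xi\in B(\gamma)$ with $\xi^-\le q<\xi$,
\[
e_\gamma(x)=e_{\xi^-}(x)+\frac1{m_{h(\xi)}}\widehat b_\xi(x).
\]
\end{lemma}

\begin{proof}
If $\eta^->q$, then $e_\eta(x)=e_{\eta^-}(x)$ by (b) and \eqref{eq:recursion}. So we may descend along $B(\gamma)$ to its first node after $q$, and apply the definition there.
\end{proof}

\begin{proposition}\label{prop:basic}\leavevmode
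\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $x\mapsto(e_\gamma(x))_{\gamma\le q}$ is a bijection of $P_qX_{00}$ onto $V_1\times\cdots\times V_q$. In particular, $P_qx=0$ if and only if $\|x\|_q=0$.
\item $\|P_qx\|\le2\|x\|_q$ for all $x\in X_{00}$. Hence $\|\cdot\|$ is a norm and $\|P_q\|\le2$.
\item $\|d_qv\|=\|v\|$ for $v\in V_q$, and $\X$ has a Schauder basis.
\item There are infinitely many roots. If $p$ is not terminal and $b\in\mathcal B$ satisfies $p<\supp b$ and $\|b\|\le1/2$, then $p$ has arbitrarily large children $\gamma$ with $b_\gamma=b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The map is triangular, with identities on the diagonal.

(ii) We may assume $x=P_qx$. For $\gamma>q$, Lemma \ref{lem:analysis} and \eqref{eq:b} give $\|e_\gamma(x)\|\le\|x\|_q+\frac14\|x\|_{\gamma-1}$. By induction, $\|x\|_\gamma\le2\|x\|_q$.

(iii) Let $x=d_qv$, so that $\|x\|_q=\|v\|$. In Lemma \ref{lem:analysis}, the second term vanishes if $\xi^-=q$, and the first vanishes if $\xi^-<q$. Thus $\|v\|\le\|x\|\le\max\{\|v\|,\frac14\|x\|\}$, and $\|x\|=\|v\|$. By (ii), the spaces $d_qV_q$ form a finite-dimensional decomposition of $\X$. Each has a monotone basis, and these bases, listed one after another, form a Schauder basis.

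(iv) Every $\gamma$ with $p_\gamma\in\supp b_\gamma$ is a root. If $\gamma>p$ and $\gamma>\supp b$, then (ii) gives $|b(x)|=|b(P_{\gamma-1}x)|\le\|x\|_{\gamma-1}$. So every large $\gamma$ with $(p_\gamma,b_\gamma)=(p,b)$ satisfies (a)--(c).
\end{proof}

For $a\in A$, the map $x\mapsto ax$ extends to an operator $M_a$ on $\X$ with $\|M_a\|\le\|a\|$, and $a\mapsto M_a$ is a unital homomorphism. Formula \eqref{eq:hat} now makes sense for all $f\in\X^*$ and $x\in\X$, and $\|\widehat f(x)\|\le\|f\|\|x\|$.

\section{The Calkin algebra of $\X$}\label{sec:calkin}

We deduce Theorem \ref{thm:main} from two statements, whose proofs make up Part \ref{part:estimates}.

\begin{proposition}\label{prop:roots}
For each $v\in V$, the vectors $d_\rho v$ tend weakly to zero as $\rho\to\infty$ through the roots.
\end{proposition}

\begin{theorem}\label{thm:local}
Let $E_1<E_2<\cdots$ be finite intervals. Let $(x_k)$ and $(f_k)$ be bounded sequences in $\X$ and $\X^*$ such that $x_k$ and $f_k$ are supported in $E_k$ and $\widehat f_k(x_k)=0$. Then $f_k(Tx_k)\to0$ for every $T\in\Lin(\X)$.
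\end{theorem}

\begin{theorem}\label{thm:calkin}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|M_a+K\|\ge\|a\|$ for all $a\in A$ and $K\in\Kom(\X)$.
\item For each $T\in\Lin(\X)$ there is $a\in A$ such that $T-M_a$ is compact.
\end{enumerate}
\end{theorem}

\begin{proof}
For a root $\rho$, put $\varphi_\rho(x)=x(\rho)(1)$. Since $x(\rho)=e_\rho(x)$, we have $\|\varphi_\rho\|\le1$, and so $\varphi_\rho\to0$ weak$^*$ as $\rho\to\infty$. Also
\[
\widehat\varphi_\rho(x)=x(\rho)\qquad\text{and}\qquad\varphi_\rho(M_ad_\rho v)=v(a)\quad(v\in V_\rho).
\]

(i) For $v\in V$, Proposition \ref{prop:roots} gives $\varphi_\rho((M_a+K)d_\rho v)\to v(a)$. Hence $|v(a)|\le\|M_a+K\|\|v\|$, and $V$ is $1$-norming for $A$.

(ii) The functional $v\mapsto\varphi_\rho(Td_\rho v)$ on $V_\rho$ has norm at most $\|T\|$. Along some infinite set $R$ of roots, these functionals converge pointwise on $V$. By Proposition \ref{prop:algebra}(ii), the limit is evaluation at some $a\in A$. Thus $S=T-M_a$ satisfies
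\begin{equation}\label{eq:symbol}
\lim_{\rho\in R}\varphi_\rho(Sd_\rho v)=0\qquad(v\in V).
\end{equation}

Suppose that $S$ is not compact. Then there is $\delta>0$ such that $\|(I-P_p)S(I-P_p)\|>\delta$ for all $p$. Fix $p$. The functionals $x\mapsto e_\gamma(x)(c)$, $\|c\|\le1$, are finitely supported and norm $\X$, and $\|I-P_p\|\le3$. So there are $x$ and $f$, finitely supported after $p$ and of norm at most $3$, with $|f(Sx)|>\delta$. Put $v=\widehat f(x)\in V$. For $\rho\in R$ beyond both supports, let
\[
x'=x-d_\rho v,\qquad f'=f+\varphi_\rho.
\]
Then $\|x'\|\le12$, $\|f'\|\le4$, and $\widehat{f'}(x')=v-v=0$. Moreover,
\[
f'(Sx')=f(Sx)+\varphi_\rho(Sx)-f(Sd_\rho v)-\varphi_\rho(Sd_\rho v).
\]
The last three terms tend to zero along $R$, by the weak$^*$ convergence of $\varphi_\rho$, Proposition \ref{prop:roots} and \eqref{eq:symbol}, respectively. So $|f'(Sx')|>\delta$ for large $\rho\in R$. As $p$ was arbitrary, we obtain such pairs on successive intervals. This contradicts Theorem \ref{thm:local}.
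\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:calkin}, the homomorphism $a\mapsto M_a$ is isometric, it induces an isometry of $A$ onto $\Cal(\X)$, and $\Lin(\X)=\Kom(\X)\oplus\{M_a:a\in A\}$. Put $I_s=M_{u_s}$. The $u_s$ are norm-one idempotents with $u_su_t=0$ for $s\ne t$, so the same is true of the $I_s$. They are not compact, so they have infinite rank. Assertions (ii) and (iii) follow because $A=U\oplus\C1$. The basis is provided by Proposition \ref{prop:basic}(iii).
\end{proof}

\begin{remark}\label{rem:general}
We never use the commutativity of $A$, and Proposition \ref{prop:algebra}(iii) serves only to produce the basis. Hence Theorem \ref{thm:calkin} holds, with the same proof, for every unital Banach algebra with $\|1\|=1$ that has a decreasing sequence of proper closed ideals $J_n$ of finite codimension for which Proposition \ref{prop:algebra}(ii) holds. This is the class of algebras in \cite[Theorem 1.1]{LS}. Taking $A=\C$ and $J_n=\{0\}$ gives a space with the scalar-plus-compact property.
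\end{remark}

\part{Estimates in $\X$}\label{part:estimates}

\section{A self-improving estimate}

If $g<h$, then $n_g^{1-\alpha_h}\le n_g^{(1-\alpha_g)/2}=m_g^{1/2}$. So H\"older's inequality gives, for $t_1,\ldots,t_{n_g}\ge0$,
\begin{equation}\label{eq:holder}
\frac1{m_g}\sum_{r=1}^{n_g}t_r^{\alpha_h}\le m_g^{-1/2}\Big(\sum_{r=1}^{n_g}t_r\Big)^{\alpha_h}\le\frac12\Big(\sum_{r=1}^{n_g}t_r\Big)^{\alpha_h}.
\end{equation}
For a family of vectors $(z_i)$ and a finite set $F$ of indices, we write $z_F=\sum_{i\in F}z_i$.

\begin{lemma}\label{lem:improve}
Let $(z_i)_{i\in G}$ be a finite family in $\X$, and let $h\ge2$ and $c,\theta>0$. Assume that for every $F\subset G$ and every node $\gamma$ there are $g<h$ and disjoint, possibly empty, sets $F_1,\ldots,F_{n_g}\subset F$ with
\[
\|e_\gamma(z_F)\|\le c+\theta|F|+\frac1{m_g}\sum_{r=1}^{n_g}\|z_{F_r}\|.
\]
Then $\|z_F\|\le2c|F|^{\alpha_h}+2\theta|F|$ for every $F\subset G$.
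\end{lemma}

\begin{proof}
Put $\psi(t)=ct^{\alpha_h}+\theta t$, and let $M$ be the maximum of $\|z_F\|/\psi(|F|)$ over the non-empty sets $F\subset G$. For such $F$, the assumption and \eqref{eq:holder} give $\|e_\gamma(z_F)\|\le(1+M/2)\psi(|F|)$ for every $\gamma$. Hence $M\le1+M/2$.
\end{proof}

\section{Rapidly increasing sequences in $\X$}\label{sec:RIS}

\begin{definition}\label{def:RIS}
A \emph{RIS} is a sequence $(x_k)$ in the unit ball of $\X$, together with finite intervals $E_1<E_2<\cdots$, such that $\supp x_k\subset E_k$ and no branch meets two of the \emph{local supports}
\[
S_k=\{\gamma\in E_k:e_\gamma(x_k)\ne0\}.
\]
We write $q_k=\max E_k$.
\end{definition}

A subsequence of a RIS is a RIS. Note also that $e_\gamma(x_k)=0$ for $\gamma<E_k$.

\subsection{Reduction to rapidly increasing sequences}

\begin{lemma}\label{lem:selection}
Let $E_1<E_2<\cdots$ be finite intervals, and let $x_k$ be supported in $E_k$, with $\|x_k\|\le1/2$. Let $(f_k)$ be bounded in $\X^*$, $T\in\Lin(\X)$, and $\varepsilon>0$. After passing to a subsequence, there is a RIS $(x_k')$, with the intervals $E_k$, such that for all $k$
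\[
\|\widehat f_k(x_k-x_k')\|+|f_k(T(x_k-x_k'))|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Put $q_k=\max E_k$. By Proposition \ref{prop:basic}(i) and (ii), the restriction of any $f\in\X^*$ to $P_q\X$ has the form $\sum_{\gamma\le q}\psi_\gamma\circ e_\gamma$, where $\psi_\gamma\in V_\gamma^*$ and $\sum\|\psi_\gamma\|\le2\|f\|$. Apply this to $f_k$ and to $f_k\circ T$, and recall that $e_\gamma(cx)=ce_\gamma(x)$. We obtain positive measures $\mu_k$ on $[1,q_k]$, of uniformly bounded mass, such that
\begin{equation}\label{eq:measure}
\|\widehat f_k(x)\|+|f_k(Tx)|\le\sum_{\gamma\le q_k}\mu_k(\{\gamma\})\|e_\gamma(x)\|\qquad(x\in P_{q_k}\X).
\end{equation}

Let $\Omega\subset\{0,1\}^\N$ consist of the empty set and all the branches $B(\gamma)$. If $B$ is in the closure of $\Omega$, then $B\cap[1,\gamma]=B(\gamma)$ for each $\gamma\in B$. As there is no infinite branch, $B$ is finite and belongs to $\Omega$. Thus $\Omega$ is compact. Identifying $\gamma$ with $B(\gamma)$, we regard the $\mu_k$ as measures on $\Omega$, and we may assume that they converge weak$^*$ to a measure $\mu$.

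The sets $C_k=\{B\in\Omega:B\cap E_k\ne\emptyset\}$ are clopen, so $\lim_l\mu_l(C_k)=\mu(C_k)$. Each point of $\Omega$ lies in only finitely many $C_k$, so $\mu(C_k)\to0$. Passing to a subsequence and relabelling, we may therefore assume that
\[
\mu_l(C_k)<2^{-k}\varepsilon\qquad\text{whenever }k<l.
\]

Let $S_l'$ be the set of those $\gamma\in E_l$ whose branch meets no $E_k$ with $k<l$. Then $\mu_l(E_l\setminus S_l')\le\varepsilon$, and no branch meets two of the sets $S_l'$. By Proposition \ref{prop:basic}(i), there is $x_l'\in P_{q_l}\X$ with $e_\gamma(x_l')=e_\gamma(x_l)$ for $\gamma\in S_l'$, and $e_\gamma(x_l')=0$ for all other $\gamma\le q_l$. This vector is supported in $E_l$, and $\|x_l'\|\le2\|x_l\|\le1$. So $(x_l')$ is a RIS, and \eqref{eq:measure}, applied to $x_l-x_l'$, gives the estimate.
\end{proof}

\subsection{Evaluating a node on a RIS}

\begin{notation}\label{not:L}
Fix a RIS $(x_k)$ and a node $\gamma$. We say that a non-root $\xi\in B(\gamma)$, or the run of $B(\gamma)$ containing it, \emph{acts on} $x_k$ if $\xi^-\le q_k<\xi$. At most one node acts on each $x_k$. For $g\in\N$, put
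\[
L_gx_k=\frac1{m_g}\widehat b_\xi(x_k)\quad\text{if some $\xi$ with $h(\xi)=g$ acts on $x_k$},
\]
and $L_gx_k=0$ otherwise. Extend $L_g$ linearly to the span of the $x_k$. By \eqref{eq:b}, each $\widehat b_\xi$ has norm at most one, and so $\|L_gx_k\|\le1/m_g$.
\end{notation}

\begin{lemma}[Evaluation refinement]\label{lem:refinement}
In this setting, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x=\sum t_kx_k$ is a finite sum with $|t_k|\le1$, then $\|e_\gamma(x)-\sum_gL_gx\|\le1$.
\item For each $j\in\N$, among the runs that act on some $x_k$ with $q_k\ge j$, at most one has head $\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:analysis}, $e_\gamma(x_k)-\sum_gL_gx_k$ equals $e_\eta(x_k)$, where $\eta$ is the last node of $B(\gamma)$ in $[1,q_k]$; it is zero if there is no such node. This also holds, trivially, when $\gamma\le q_k$. The difference thus has norm at most one, and it vanishes unless $B(\gamma)$ meets $S_k$. That happens for at most one $k$.

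(ii) The head of a run acting on $x_k$ is the largest head of $B(\gamma)$ in $[1,q_k]$. If it is at most $j\le q_k$, it is the largest head of $B(\gamma)$ in $[1,j]$.
\end{proof}

For $h\ge2$, an \emph{$h$-average} of a RIS $(x_k)$ is a vector
\[
y=\frac{m_h}{n_h}\sum_{k\in G}x_k,\qquad\text{where $|G|=n_h$ and $q_k\ge h$ for all $k\in G$.}
\]

\begin{proposition}\label{prop:average}
An $h$-average $y$ of a RIS satisfies $\|y\|\le4$. Moreover, for every node $\gamma$,
\[
\|L_gy\|\le4m_g^{-1/2}\quad(g<h),\qquad\|L_hy\|\le1,\qquad\Big\|\sum_{g>h}L_gy\Big\|\le\frac1{m_h}.
\]
\end{proposition}

\begin{proof}
Let $F\subset G$ and let $\gamma$ be a node. The runs with head at least $h$ contribute at most $|F|/m_h$ to $\sum_gL_gx_F$. By Lemma \ref{lem:refinement}(ii), at most one other run acts on the vectors $x_k$, $k\in F$; let $g<h$ be its head. For each of its at most $n_g$ nodes $\xi$, let $F_\xi$ be the set of $k\in F$ such that $\xi$ acts on $x_k$. Then
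\begin{equation}\label{eq:run}
L_gx_F=\frac1{m_g}\sum_\xi\widehat b_\xi(x_{F_\xi}).
\end{equation}
By Lemma \ref{lem:refinement}(i),
\[
\|e_\gamma(x_F)\|\le1+\frac{|F|}{m_h}+\frac1{m_g}\sum_\xi\|x_{F_\xi}\|,
\]
where the last term is absent if there is no such run. Since $|F|^{1-\alpha_h}\le m_h$, Lemma \ref{lem:improve} yields
\[
\|x_F\|\le2|F|^{\alpha_h}+\frac{2|F|}{m_h}\le4|F|^{\alpha_h}.
\]
As $n_h^{\alpha_h}=n_h/m_h$, the case $F=G$ gives $\|y\|\le4$. Inserting the same bound in \eqref{eq:run}, with $F=G$, and using \eqref{eq:holder}, we get $\|L_gy\|\le4m_g^{-1/2}$ for $g<h$. The other two estimates hold because at most one node acts on each $x_k$, $\|L_gx_k\|\le1/m_g$, and $m_{h+1}=m_h^2$.
\end{proof}

It follows that every subsequence of a RIS has convex combinations of norm at most $4/m_h$, for each $h\ge2$. Hence \emph{every RIS is weakly null}.

\begin{proof}[Proof of Proposition \ref{prop:roots}]
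Let $v\in V_n$ with $\|v\|\le1$. A branch contains only one root. So the vectors $d_\rho v$, for roots $\rho\ge n$, form a RIS with the intervals $\{\rho\}$.
\end{proof}

\section{Dependent sequences in $\X$}\label{sec:dependent}

Until the final proof of this section, we fix a RIS $(x_k)_{k=1}^\infty$, a number $\varepsilon>0$, and functionals $f_k\in\mathcal B$ such that
\begin{equation}\label{eq:standing}
\supp f_k\subset E_k,\qquad\|f_k\|\le1/2,\qquad\|\widehat f_k(x_k)\|\le\varepsilon.
\end{equation}

\begin{definition}\label{def:dependent}
Consider a branch that consists of a root $h_1\ge2$ and $N$ complete runs, the $i$-th of which has head $h_i$ and last node $h_{i+1}$. Suppose that there are sets $G_1<\cdots<G_N$ such that the nodes of the $i$-th run can be labelled $\xi_k$, $k\in G_i$, with
\[
\xi_k^-<E_k<\xi_k\qquad\text{and}\qquad b_{\xi_k}=f_k.
\]
Then the vectors $y_i=\frac{m_{h_i}}{n_{h_i}}\sum_{k\in G_i}x_k$, $1\le i\le N$, form a \emph{dependent sequence} with root $h_1$.
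\end{definition}

Each $y_i$ is an $h_i$-average, and $h_i<q_k<h_{i+1}$ for $k\in G_i$.

\begin{proposition}\label{prop:upper}
If $j\ge2$ and $(y_i)_{i=1}^N$ is a dependent sequence with root $h_1\ge j$, then
\[
\Big\|\sum_{i=1}^Ny_i\Big\|\le4(n_j+1)N^{\alpha_j}+2\big(\varepsilon+5m_j^{-1/2}\big)N.
\]
\end{proposition}

\begin{proof}
Fix $F\subset\{1,\ldots,N\}$ and a node $\gamma$. We estimate $\sum_gL_gy_F$ by means of Proposition \ref{prop:average}. For $i\in F$, the runs of $B(\gamma)$ with head greater than $h_i$ contribute at most $1/m_{h_i}\le m_j^{-1/2}$ on $y_i$. By Lemma \ref{lem:refinement}(ii), at most one other run acts on the vectors $x_k$, $k\in G_i$. If there is one, let $g_i\le h_i$ be its head. It remains to estimate the terms $L_{g_i}y_i$.

\smallskip\noindent\textbf{Case 1:} $g_i=h_i$ and $h_{i+1}\in B(\gamma)$. The run then consists of the nodes $\xi_k$, $k\in G_i$. So $L_{g_i}y_i=n_{h_i}^{-1}\sum_{k\in G_i}\widehat f_k(x_k)$, which has norm at most $\varepsilon$.

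\smallskip\noindent\textbf{Case 2:} $g_i=h_i$ and $h_{i+1}\notin B(\gamma)$. A branch that contains $h_l$ contains $h_1,\ldots,h_l$. So this case occurs for at most one $i$, and $\|L_{g_i}y_i\|\le1$.

\smallskip\noindent\textbf{Case 3:} $j\le g_i<h_i$. Then $\|L_{g_i}y_i\|\le4m_j^{-1/2}$.

\smallskip\noindent\textbf{Case 4:} $g_i<j$. By Lemma \ref{lem:refinement}(ii), all such $i$ share the same run; call its head $g$. For each node $\xi$ of this run, put
\[
F_\xi=\{i\in F:\xi^-\le h_i\text{ and }h_{i+1}\le\xi\}.
\]
These sets are disjoint, their members fall under Case 4, and
\[
\sum_{i\in F_\xi}L_gy_i=\frac1{m_g}\widehat b_\xi(y_{F_\xi}).
\]
Let $i$ be any other index in Case 4. Some node $\xi$ of the run acts on some $x_k$ with $k\in G_i$. Since $i\notin F_\xi$, one of $\xi^-$ and $\xi$ lies strictly between $h_i$ and $h_{i+1}$. The run and its head have at most $n_g+1\le n_j$ nodes, so there are at most $n_j$ such indices $i$. Each satisfies $\|L_gy_i\|\le4m_g^{-1/2}\le2$.

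\smallskip
Adding these estimates and using Lemma \ref{lem:refinement}(i), we obtain
\[
\|e_\gamma(y_F)\|\le2+2n_j+\big(\varepsilon+5m_j^{-1/2}\big)|F|+\frac1{m_g}\sum_\xi\|y_{F_\xi}\|,
\]
where the last term is absent if Case 4 does not occur. Lemma \ref{lem:improve}, with $h=j$, finishes the proof.
\end{proof}

\begin{proposition}\label{prop:operator}
Let $T\in\Lin(\X)$ and $\delta\in\mathbb R$. If $\re f_k(Tx_k)\ge\delta$ for all $k$, then $\delta\le2\varepsilon\|T\|$.
\end{proposition}

\begin{proof}
Fix $j\ge2$, $N\in\N$, and a root $h_1\ge\max\{j,N\}$. We grow a branch from $h_1$, one node at a time, until $N$ runs are complete. Since $N\le h_1$, no terminal node is reached before then.

At step $r=1,2,\ldots$, let $p$ be the last node chosen so far. As $(x_k)$ is weakly null, there is $k$ with $p<E_k$ and $\|P_pTx_k\|\le2^{-r-1}$. By Proposition \ref{prop:basic}(iv), $p$ has a child $\xi_k>E_k$ with $b_{\xi_k}=f_k$. We take it so large that
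\[
z_k=(P_{\xi_k-1}-P_p)Tx_k\qquad\text{satisfies}\qquad\|Tx_k-z_k\|\le2^{-r}.
\]

This produces a dependent sequence $(y_i)_{i=1}^N$. Let $\zeta=h_{N+1}$ be the last node of the branch. For $k\in G_i$, the vector $z_k$ is supported strictly between $\xi_k^-$ and $\xi_k$, and it agrees with $Tx_k$ on $E_k$. So Lemma \ref{lem:analysis} gives
\[
e_\zeta(z_k)(1)=\frac1{m_{h_i}}f_k(z_k)=\frac1{m_{h_i}}f_k(Tx_k).
\]
The vector $z=\sum_{i=1}^N\frac{m_{h_i}}{n_{h_i}}\sum_{k\in G_i}z_k$ therefore satisfies $\|z\|\ge\re e_\zeta(z)(1)\ge N\delta$. Also $\|T\sum_iy_i-z\|\le\sum_r2^{-r}\le1$. By Proposition \ref{prop:upper},
\[
N\delta-1\le\|T\|\Big(4(n_j+1)N^{\alpha_j}+2\big(\varepsilon+5m_j^{-1/2}\big)N\Big).
\]
Divide by $N$, let $N\to\infty$, and then let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that the conclusion fails. After passing to a subsequence and multiplying by scalars, we have $\|x_k\|\le1/2$, $\|f_k\|\le1/4$ and $f_k(Tx_k)\ge\delta>0$ for all $k$. Let $0<\varepsilon<1/4$, and choose $f_k'\in\mathcal B$ supported in $E_k$ with $\|f_k-f_k'\|\le\varepsilon$. Lemma \ref{lem:selection}, applied to $(x_k)$ and $(f_k')$, gives along a subsequence a RIS $(x_k')$, with the intervals $E_k$, such that
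\[
\|\widehat{f_k'}(x_k')\|\le2\varepsilon\qquad\text{and}\qquad\re f_k'(Tx_k')\ge\delta-\varepsilon\|T\|-\varepsilon.
\]
Thus $(x_k')$ and $(f_k')$ satisfy \eqref{eq:standing} with $2\varepsilon$ in place of $\varepsilon$. Proposition \ref{prop:operator} yields $\delta\le\varepsilon(1+5\|T\|)$, which is false for small $\varepsilon$.
\end{proof}

\part*{Appendix}

\section{Bounded completeness and $c_0$ asymptotic versions}

The first lemma, which was used in Section \ref{sec:U}, is James's non-distortion argument \cite{James}.

\begin{lemma}\label{lem:bc}
If a $1$-unconditional basis $(u_s)$ of $U$ is not boundedly complete, then $U$ has a $c_0$ asymptotic version.
\end{lemma}

\begin{proof}
Let $\sum a_su_s$ be a divergent series with bounded partial sums. The numbers $\beta_k=\sup_N\|\sum_{k<s\le N}a_su_s\|$ decrease to a limit $\beta>0$. Given $\varepsilon>0$, fix $k_0$ with $\beta_{k_0}\le(1+\varepsilon)\beta$. After any $k\ge k_0$ there is a finite segment $y=\sum_{k<s\le N}a_su_s$ with $\|y\|\ge\beta/(1+\varepsilon)$. By $1$-unconditionality, any successive segments $y_1,\ldots,y_n$ of this kind satisfy
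\[
\frac{\beta}{1+\varepsilon}\max_i|t_i|\le\Big\|\sum_{i=1}^nt_iy_i\Big\|\le(1+\varepsilon)\beta\max_i|t_i|.
\]
As $\varepsilon$ was arbitrary, Definition \ref{def:asymptotic} is satisfied.
\end{proof}

The last statement is not part of the proof of Theorem \ref{thm:main}. It shows that the hypothesis there cannot be weakened.

\begin{proposition}\label{prop:necessary}
Let $X$ be separable, and let $(I_s)$ be infinite-rank projections on $X$ with $I_sI_t=0$ for $s\ne t$. Suppose that $(I_s)$ is equivalent to a normalized $1$-unconditional basis $(u_s)$ and that $\Lin(X)=\Kom(X)\oplus[(I_s)]\oplus\C I$. Then $(u_s)$ is boundedly complete.
\end{proposition}

\begin{proof}
We use two classical facts (see \cite{LT}). A copy of $c_0$ in a separable space is complemented (Sobczyk). In a space with no copy of $c_0$, every weakly unconditionally Cauchy series converges (Bessaga--Pe\l czy\'nski).

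A complemented copy of $c_0$ in $X$ would give a copy of $\ell_\infty/c_0$ in $\Cal(X)$, which is separable. So $X$ contains no copy of $c_0$. If $(u_s)$ is not boundedly complete, the proof of Lemma \ref{lem:bc} gives successive blocks $\sum_{s\in F_i}a_su_s$ equivalent to the unit vector basis of $c_0$. We may assume that infinitely many $s$ lie in no $F_i$, and we put $a_s=0$ for these $s$. Then $\sum_i\sum_{s\in F_i}a_sI_s$ converges pointwise on $X$ to a bounded operator $T$. Write $T=K+\sum c_sI_s+\lambda I$, with $K$ compact and $\sum c_su_s$ convergent. Multiplying by the non-compact projection $I_s$ gives $a_s=c_s+\lambda$. Since $c_s\to0$ and $a_s=0$ infinitely often, $\lambda=0$. Hence $\sum a_su_s$ converges, although the norms of the blocks are bounded below.
\end{proof}

\end{document}
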